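\documentclass[12pt,reqno]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{citethm}{Theorem}
\renewcommand{\thecitethm}{\Alph{citethm}}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mnr}{\mathcal{M}_n(R)}
\newcommand{\snr}{\mathcal{S}_n(R)}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}_n}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
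\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title[The Krivine-Stengle theorem for matrices]{A short proof of the
Krivine-Stengle theorem for matrices over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Cimpri\v c's Stellens\"atze for symmetric matrices
over a commutative ring, in both their geometric and their abstract form.
It uses only the scalar Krivine-Stengle theorem and linear algebra.
Adjugates of principal submatrices turn the matrix constraints into explicit
scalar ones, and one more adjugate makes the denominator in the
Positivstellensatz a scalar. These two steps replace the two inductions with
Schur complements in the original proof. Prime quadratic modules and the real
spectrum of the matrix ring are not needed.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

A finite set $H$ of polynomials in $\RR[x]=\RR[x_1,\ldots,x_d]$ determines
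the set
$$K_H=\{x \in \RR^d \mid h(x) \ge 0 \text{ for all } h \in H\}$$
and the preordering $T_H$, which consists of all polynomials obtained from
$H$ and from squares by addition and multiplication. Krivine \cite{kr} and
Stengle \cite{st} showed that sign conditions on $K_H$ are always certified
by identities in $T_H$.

\begin{citethm}
\label{theorema}
Let $H \subseteq \RR[x]$ be finite and let $f \in \RR[x]$.
\begin{enumerate}
\item $K_H$ is empty iff $-1 \in T_H$.
\item $f>0$ on $K_H$ iff $ft=1+t'$ for some $t,t' \in T_H$.
\item $f \ge 0$ on $K_H$ iff $ft=f^{2k}+t'$ for some $t,t' \in T_H$ and
$k \in \NN$.
\item $f=0$ on $K_H$ iff $-f^{2k} \in T_H$ for some $k \in \NN$.
\end{enumerate}
\end{citethm}

Now let $\cG$ be a finite set of symmetric $n \times n$ matrices over
$\RR[x]$. We write $\succeq 0$ for positive semidefinite and $\succ 0$ for
positive definite, and we put
$$K_\cG=\{x \in \RR^d \mid \bG(x) \succeq 0 \text{ for all } \bG \in \cG\}.$$
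Let $\cT_\cG$ be the matrix preordering generated by $\cG$; its definition is
recalled in Section \ref{sec2}. The main result of Cimpri\v c's paper
\cite{ci} is the following.

\begin{citethm}
\label{theoremb}
Let $\bF$ be a symmetric $n \times n$ matrix over $\RR[x]$.
\begin{enumerate}
\item $K_\cG$ is empty iff $-\bI \in \cT_\cG$.
\item $\bF \succ 0$ on $K_\cG$ iff $\bF\bB=\bB\bF=\bI+\bC$ for some
$\bB,\bC \in \cT_\cG$.
\item $\bF \succeq 0$ on $K_\cG$ iff $\bF\bB=\bB\bF=\bF^{2k}+\bC$ for some
$\bB,\bC \in \cT_\cG$ and $k \in \NN$.
\item $\bF=0$ on $K_\cG$ iff $-\bF^{2k} \in \cT_\cG$ for some $k \in \NN$.
\end{enumerate}
In (2) one may take $\bB \in \RR[x] \cdot \bI$. In (3) this is impossible in
general.
\end{citethm}

The proof in \cite{ci} has three parts. First, the matrix constraints are
replaced by scalar ones. Following an idea of Schm\"udgen \cite{sch}, this is
done by an induction with Schur complements, which is carried out for prime
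quadratic modules and tied to $\RR^d$ by a matrix Artin-Lang theorem.
Second, the scalar theorem is applied after adjoining an eigenvalue of $\bF$.
Third, the scalar denominator in (2) is constructed by another induction with
Schur complements, taken from \cite{ci0}, whose last step is a block matrix
identity in ten auxiliary quantities.

We keep the second part and replace each of the other two by a direct
computation with adjugates. The scalar constraints are the polynomials
$$\det(\bG_J)\,(\be_i \pm \be_j)^T \adj(\bG_J)\,(\be_i \pm \be_j),$$
where $\bG_J$ runs through the principal submatrices of the matrices
$\bG \in \cG$; see Proposition \ref{scalar}. The scalar denominator is the
determinant of a suitably normalized matrix denominator; see Proposition
\ref{binet}. There is no induction and no elimination of rows and columns.
Beyond linear algebra, Theorem \ref{theoremb} then needs only Theorem
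\ref{theorema} in $d+1$ variables. The proof is completed in Section
\ref{sec4}, and the same argument gives the abstract version over an arbitrary
commutative ring. Section \ref{sec5}, on which nothing else depends,
translates the result into the language of orderings used in \cite{ci}.

Several ingredients come from earlier work. The eigenvalue argument, Lemma
\ref{basic} and Example \ref{noncentral} are essentially those of \cite{ci},
and we include their proofs. Before that, Hillar and Nie \cite{hn} had used
a polynomial equation satisfied by $\bF$ to prove Artin's theorem for
matrices. It is well known that the Cauchy-Binet formula makes the determinant
of a sum of squares of matrices a sum of squares; see e.g.\ \cite{ap}. The
closest precedents for our treatment of the denominator are Kummer's
Positivstellens\"atze for matrices without constraints, whose proofs use
adjugates \cite{ku1,ku2} and the Cauchy-Binet formula \cite{ku2}. L\^e
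\cite{le} obtained a variant of Theorem \ref{theoremb} for a diagonalization
of $\bF$, and Huang \cite{hu} obtained degree bounds in the archimedean case.
Both rely on the recursive reduction to scalar constraints. A theorem of the
same type for trace polynomials is proved in \cite{ksv}. We have not found
Proposition \ref{scalar}, or the construction of the denominator in
\eqref{eqden}, in the literature.

\section{Quadratic modules and preorderings}
\label{sec2}

Throughout, $R$ is a commutative unital ring, $\mnr$ is the ring of
$n \times n$ matrices over $R$, and $\snr$ is the set of symmetric ones.
The standard basis vectors are denoted by $\be_i$.

A \textit{preordering in $R$} is a subset which contains all squares and is
closed under addition and multiplication. A set $\cM \subseteq \snr$ is a
\textit{quadratic module} if it contains $\bI$ and is closed under addition
and under the maps $\bG \mapsto \bA^T \bG \bA$, $\bA \in \mnr$. It is a
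\textit{preordering in $\mnr$} if, moreover, $\cM \cap (R \cdot \bI)$ is closed
under multiplication. We write $T_H$ and $\cT_\cG$ for the smallest
preorderings containing $H \subseteq R$ and $\cG \subseteq \snr$ respectively.

For a preordering $T$ in $R$ put
$$\Sigma_n(T)=\Big\{\sum_i t_i \bv_i \bv_i^T \;\Big|\;
t_i \in T,\ \bv_i \in R^n\Big\}.$$
This is a quadratic module which is closed under multiplication by elements
of $T$. The diagonal entries of its elements lie in $T$, so its scalar
matrices form the set $T \cdot \bI$. Thus $\Sigma_n(T)$ is a preordering in
$\mnr$.

We treat two settings at the same time.
\begin{itemize}
\item In the \textit{geometric setting}, $R$ is a finitely generated
$\RR$-algebra and a \textit{point} is an $\RR$-algebra homomorphism
$\phi \colon R \to \RR$.
\item In the \textit{abstract setting}, $R$ is arbitrary and a \textit{point}
is a ring homomorphism $\phi$ from $R$ to some real closed field.
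\end{itemize}
Applying $\phi$ to the entries of $\bA \in \mnr$ gives a matrix
$\phi_n(\bA)$. We write $\phi \in K_\cG$ if $\phi_n(\bG) \succeq 0$ for all
$\bG \in \cG$, and $\phi \in K_H$ if $\phi(h) \ge 0$ for all $h \in H$. The
phrase ``$\bF \succ 0$ on $K_\cG$'' means that $\phi_n(\bF) \succ 0$ for all
$\phi \in K_\cG$, and similarly for $\succeq 0$ and $=0$. For $R=\RR[x]$ in
the geometric setting, points are evaluations at elements of $\RR^d$, and we
recover the notation of the Introduction.

Theorem \ref{theorema} is true in both settings, word for word, with $R$ in
place of $\RR[x]$. We call this the \textit{scalar theorem}. In the abstract
setting it is the formal Positivstellensatz \cite[Proposition 4.4.1]{bcr};
see also \cite[2.5.2]{mm}. In the geometric setting, write
$R=\RR[x]/(p_1,\ldots,p_s)$, lift $f$ and $H$ to $\RR[x]$, apply Theorem
\ref{theorema} with the additional constraints $\pm p_1,\ldots,\pm p_s$, and
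reduce modulo the $p_i$.

We also use two standard facts about a symmetric matrix over a real closed
field: it has an orthonormal basis of eigenvectors, and it is positive
semidefinite iff all its principal minors are nonnegative.

\begin{lem}
\label{basic}
Let $\cG \subseteq \snr$.
\begin{enumerate}
\item Every element of $\cT_\cG$ is positive semidefinite on $K_\cG$.
\item If every element of $H \subseteq R$ has the form $\bv^T \bG \bv$ with
$\bG \in \cG$ and $\bv \in R^n$, then $\Sigma_n(T_H) \subseteq \cT_\cG$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The symmetric matrices which are positive semidefinite on $K_\cG$ form a
preordering containing $\cG$.

(2) The set $\{r \in R \mid r\bI \in \cT_\cG\}$ is a preordering in $R$. It
contains $H$, because
\begin{equation}
\label{eqscalar}
(\bv^T \bG \bv)\,\bI=\sum_{i=1}^n (\bv\be_i^T)^T \bG\, (\bv\be_i^T).
\end{equation}
So for $t \in T_H$ and $\bv \in R^n$ we have $t\bI \in \cT_\cG$, and hence
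$t\bv\bv^T=(\be_1\bv^T)^T (t\bI)(\be_1\bv^T) \in \cT_\cG$.
\end{proof}

\section{Adjugates}
\label{sec3}

The adjugate of a square matrix satisfies
$\adj(\bA)\bA=\bA\adj(\bA)=\det(\bA)\mathbf{I}$. It is a polynomial in $\bA$
with coefficients in $R$, and it is symmetric if $\bA$ is. The adjugate of a
$1 \times 1$ matrix is $[1]$.

For $\bG \in \snr$ and a nonempty set $J \subseteq \{1,\ldots,n\}$, let
$\bG_J$ be the submatrix with rows and columns in $J$. Let $H_\bG$ be the
finite set of all elements
$$\det(\bG_J)\,\bu^T \adj(\bG_J)\,\bu,$$
where $J$ is arbitrary and $\bu=\be_i \pm \be_j \in R^J$ with $i,j \in J$. The
case $i=j$ is allowed.

\begin{prop}
\label{scalar}
Every element of $H_\bG$ has the form $\bv^T \bG \bv$ with $\bv \in R^n$.
For a point $\phi$, we have $\phi_n(\bG) \succeq 0$ iff $\phi(h) \ge 0$ for
all $h \in H_\bG$.
\end{prop}

\begin{proof}
Let $\bv \in R^n$ be the vector $\adj(\bG_J)\bu$ extended by zeros. Then
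$$\bv^T \bG \bv=\bu^T \adj(\bG_J)\,\bG_J \adj(\bG_J)\,\bu
=\det(\bG_J)\,\bu^T \adj(\bG_J)\,\bu.$$
This proves the first claim and the ``only if'' part of the second.

Suppose that $\phi_n(\bG)$ is not positive semidefinite, and choose a minimal
$J$ such that $\det \phi_n(\bG)_J<0$. The matrix
$[a_{ij}]=\adj(\phi_n(\bG)_J)$ is invertible, so some entry $a_{ij}$ is
nonzero. Its diagonal entries are smaller principal minors (or $1$, if
$|J|=1$), so they are nonnegative. Take $\bu=\be_i \pm \be_j$ with the sign
for which $\pm a_{ij}>0$. The corresponding $h \in H_\bG$ satisfies
\[
\phi(h)=\det(\phi_n(\bG)_J)\,(a_{ii}+a_{jj} \pm 2a_{ij})<0. \qedhere
\]
\end{proof}

\begin{rem}
For $R=\RR[x]$, the set $H_\bG$ has at most $n^2 2^n$ elements, of degree at
most $(2n-1)\deg \bG$. The bounds used in \cite{hu} for the recursive
construction are at least $n!\,(n+1)!/2^n$ for the number of polynomials and
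$3^{n-1}\deg \bG$ for their degree.
\end{rem}

\begin{prop}
\label{binet}
Let $T$ be a preordering in $R$. If $\bB \in \bI+\Sigma_n(T)$, then
$\det \bB \in 1+T$ and $\adj \bB \in \bI+\Sigma_n(T)$.
\end{prop}

\begin{proof}
Write $\bB=\bV \diag(t_1,\ldots,t_N) \bV^T$, where all $t_i$ belong to $T$,
$t_1=\cdots=t_n=1$, and $\bV$ is an $n \times N$ matrix whose first $n$
columns are $\be_1,\ldots,\be_n$. For $S \subseteq \{1,\ldots,N\}$ put
$t_S=\prod_{i \in S} t_i \in T$, and let $\bV_S$ consist of the columns of
$\bV$ indexed by $S$. The Cauchy-Binet formula, applied to $\det \bB$ and to
each cofactor of $\bB$, gives
$$\det \bB=\sum_{|S|=n} t_S (\det \bV_S)^2, \qquad
\adj \bB=\sum_{|S|=n-1} t_S\, \bw_S \bw_S^T.$$
Here the $j$-th entry of $\bw_S \in R^n$ is $(-1)^j$ times the determinant of
$\bV_S$ with its $j$-th row deleted. The terms with
$S \subseteq \{1,\ldots,n\}$ contribute $1$ to the first sum and
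$\sum_j \be_j\be_j^T=\bI$ to the second.
\end{proof}

\section{Stellens\"atze}
\label{sec4}

The next theorem holds in both settings. It contains assertions (1)--(4) of
Theorem \ref{theoremb} and the claim about the denominator in (2). It also
gives the sharper form noted in \cite{ci}, in which the certificates come from
finitely many scalar constraints.

\begin{thm}
\label{main}
Let $\cG \subseteq \snr$ be finite, let $H=\bigcup_{\bG \in \cG} H_\bG$ and
$T=T_H$, and let $\cT$ be either $\cT_\cG$ or $\Sigma_n(T)$. Let
$\bF \in \snr$.
\begin{enumerate}
\item $K_\cG$ is empty iff $-\bI \in \cT$.
\item $\bF \succ 0$ on $K_\cG$ iff $\bF\bB=\bB\bF=\bI+\bC$ for some
$\bB,\bC \in \cT$. In this case one may take $\bB=(1+t)\bI$ with $t \in T$.
\item $\bF \succeq 0$ on $K_\cG$ iff $\bF\bB=\bB\bF=\bF^{2k}+\bC$ for some
$\bB,\bC \in \cT$ and $k \in \NN$.
\item $\bF=0$ on $K_\cG$ iff $-\bF^{2k} \in \cT$ for some $k \in \NN$.
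\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{scalar} and Lemma \ref{basic}(2), we have $K_\cG=K_H$ and
$\Sigma_n(T) \subseteq \cT_\cG$. So it suffices to prove the ``if'' parts for
$\cT=\cT_\cG$ and everything else for $\cT=\Sigma_n(T)$. Assertion (1) is the
case $\bF=\bI$ of assertion (4).

\smallskip
\textit{The ``if'' parts.} Let $\phi \in K_\cG$, and let $\bv$ be a unit
eigenvector of $\phi_n(\bF)$ with eigenvalue $\lambda$. By Lemma
\ref{basic}(1), the number $\beta=\bv^T \phi_n(\bB) \bv$ is nonnegative, and
the certificates in (2), (3) and (4) give respectively
$$\lambda\beta \ge 1, \qquad \lambda\beta \ge \lambda^{2k}, \qquad
-\lambda^{2k} \ge 0.$$
These imply $\lambda>0$, $\lambda \ge 0$ and $\lambda=0$ respectively.

\smallskip
\textit{The ``only if'' parts.} Let $R'$ be the subring of $\mnr$ generated by
$R \cdot \bI$ and $\bF$. It is commutative and consists of symmetric matrices.
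In the geometric setting it is again a finitely generated $\RR$-algebra. The
preordering $T'$ generated by $H \cdot \bI$ in the ring $R'$ consists of the
sums $\sum_i t_i \bA_i^2$ with $t_i \in T$ and $\bA_i \in R'$. In particular,
$T' \subseteq \Sigma_n(T)$.

Let $\psi$ be a point of $R'$ which is nonnegative on $H \cdot \bI$. Then
$\phi(r)=\psi(r\bI)$ defines a point $\phi \in K_H=K_\cG$. By the
Cayley-Hamilton theorem, the element $\bF$ of $R'$ is a root of
$\det(z\bI-\bF) \in R[z]$. Applying $\psi$, we see that the scalar $\psi(\bF)$
is an eigenvalue of the matrix $\phi_n(\bF)$. Hence, if $\bF$ is positive
definite, positive semidefinite or zero on $K_\cG$, then $\psi(\bF)$ is
respectively positive, nonnegative or zero for every such $\psi$. The scalar
theorem for the element $\bF$ of $R'$ now gives the certificates in (2), (3)
and (4), with $T'$ in place of $\cT$.

\smallskip
\textit{The scalar denominator.} Let $\bF\bB=\bI+\bC$ with $\bB,\bC \in T'$.
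We normalize as in \cite[p.~26]{mm}: the matrix $\bB_1=\bI+\bB+\bC$ satisfies
$$\bB_1\bF=\bI+\bC+\bF^2\bB=\bI+\sum_i t_i \bA_i^2$$
for some $t_i \in T$ and $\bA_i \in R'$. Since $\adj(\bB_1)$ lies in $R'$, it
commutes with the $\bA_i$. Multiplying by it gives
\begin{equation}
\label{eqden}
\det(\bB_1)\,\bF=\adj(\bB_1)+\sum_i t_i\, \bA_i^T \adj(\bB_1)\, \bA_i.
\end{equation}
Now $\bB_1 \in \bI+\Sigma_n(T)$. By Proposition \ref{binet},
$\det \bB_1 \in 1+T$, and the right-hand side of \eqref{eqden} lies in
$\bI+\Sigma_n(T)$.
\end{proof}

The following example from \cite{ci} proves the remaining claim of Theorem
\ref{theoremb}.

\begin{ex}
\label{noncentral}
Let $d=1$, $n=2$, $\cG=\{x^3\mathbf{I}_2\}$ and $\bF=\diag(x,1)$. Then
$\bF \succeq 0$ on $K_\cG=[0,\infty)$. Suppose that $b\bF=\bF^{2k}+\bC$ with
$b \in \RR[x]$ and $\bC=[c_{ij}] \in \cT_\cG$. The preordering
$\Sigma_2(T_{\{x^3\}})$ contains $\cG$, hence $\bC$, so
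$c_{11},c_{22} \in T_{\{x^3\}}$. From $b=1+c_{22}$ we get $b(0) \ge 1$. On the
other hand, $xb=x^{2k}+c_{11}=\sigma+x^3\tau$ with sums of squares $\sigma$
and $\tau$. Since $\sigma(0)=0$, the polynomial $\sigma$ is divisible by
$x^2$. Thus $b(0)=0$, a contradiction.
\end{ex}

\section{Orderings}
\label{sec5}

In \cite{ci} the abstract Stellens\"atze are also stated in terms of orderings
of $\mnr$. We check that this formulation follows from Theorem \ref{main}.
In this section we work in the abstract setting.

The orderings of $R$ are the sets $P_\phi=\{r \in R \mid \phi(r) \ge 0\}$,
where $\phi$ is a point. A quadratic module $\cQ \subseteq \snr$ is an
\textit{ordering} if $P=\{r \in R \mid r\bI \in \cQ\}$ is an ordering of $R$
and $\cQ$ is prime. The latter means that $r^2\bA \in \cQ$, with
$\bA \in \snr$ and $r \in R \setminus (P \cap -P)$, implies $\bA \in \cQ$. The
set $\cQ^+$ consists of all $\bA \in \snr$ such that
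$\bv^T \bA \bv \in P \setminus -P$ whenever some entry of $\bv \in R^n$ lies
outside $P \cap -P$.

\begin{prop}
The orderings of $\mnr$ are exactly the sets
$$\cQ_\phi=\{\bA \in \snr \mid \phi_n(\bA) \succeq 0\},$$
where $\phi$ is a point. Moreover, $\bA \in \cQ_\phi^+$ iff
$\phi_n(\bA) \succ 0$, and $\bA \in \cQ_\phi \cap -\cQ_\phi$ iff
$\phi_n(\bA)=0$.
\end{prop}

\begin{proof}
The definitions show that $\cQ_\phi$ is an ordering and give the description
of $\cQ_\phi \cap -\cQ_\phi$. For $\bA \in \snr$, the matrix $\phi_n(\bA)$ is
congruent to a diagonal matrix over the fraction field of $\phi(R)$. Clearing
denominators, we see that $\phi_n(\bA) \succ 0$ iff its quadratic form is
positive on the nonzero vectors of $\phi(R)^n$, that is, iff
$\bA \in \cQ_\phi^+$.

Let $\cQ$ be an ordering, and choose $\phi$ with $P=P_\phi$. If $\bA \in \cQ$,
then $H_\bA \subseteq P$ by \eqref{eqscalar}, so $\bA \in \cQ_\phi$ by
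Proposition \ref{scalar}. Conversely, let $\bA \in \cQ_\phi$. Diagonalizing and
clearing denominators as above gives
$$r^2\bA=\sum_i t_i \bv_i\bv_i^T+\bN$$
with $\phi(r) \ne 0$, $t_i \in P$, $\bv_i \in R^n$ and $\phi_n(\bN)=0$. The
symmetric matrix $\bN$ is a combination of the matrices $\be_i\be_i^T$ and
$(\be_i+\be_j)(\be_i+\be_j)^T$ with coefficients in $\ker \phi \subseteq P$.
Hence $r^2\bA \in \Sigma_n(P) \subseteq \cQ$, and so $\bA \in \cQ$.
\end{proof}

Thus $\bF$ is positive definite, positive semidefinite or zero on $K_\cG$ iff
it belongs respectively to $\cQ^+$, $\cQ$ or $\cQ \cap -\cQ$ for every
ordering $\cQ$ which contains $\cG$.

\end{document}
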